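\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\St}{\mathscr S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[The evolving voter model at small mean degree]{The fission transition of the evolving voter model\\ at small mean degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:}}
In the evolving voter model an edge between disagreeing voters is rewired with probability $\alpha$, and otherwise one voter converts the other. Durrett et al.\ conjectured that on every supercritical sparse Erd\H os--R\'enyi graph there is a critical value $\alpha_c\in(0,1)$ separating a fast split of the network from prolonged disagreement. We disprove this. If the mean degree is below $30/29$, then every positive $\alpha$ splits the network in linearly many steps. On the other hand, we prove that $0<\alpha_c<1$ for every mean degree above two, which includes the value four used in the original simulations. Both results hold for the rewire-to-random and the rewire-to-same rule. The upper bounds use scoring functions in the spirit of those that Jacob, Linker and M\"orters developed for infections on evolving networks.
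\end{quote}

\vspace{0.2cm}
{\footnotesize\noindent\emph{MSc Classification:} Primary 60K35; Secondary 05C82, 91D30.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much is now known about interacting particle systems on sparse networks that evolve autonomously, see~\cite{JM,JLM} for the contact process and~\cite{A+} for the voter model. Far less has been proved when the network responds to the particles, because this feedback usually destroys duality and monotonicity. The standard test case is the evolving voter model, which goes back to Holme and Newman~\cite{HN}. We study the two-opinion version of Durrett et al.~\cite{D+}, which has three ingredients.
\begin{itemize}
\item {\bf Sparse network.} The initial graph is the Erd\H os--R\'enyi graph on $V=\{1,\dots,N\}$ with edge probability $L/N$, where $L>1$ is fixed. Each vertex $x$ receives an independent uniform opinion $\sigma_x\in\{0,1\}$.\smallskip
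\item {\bf Voter dynamics.} An edge is \emph{discordant} if its endpoints disagree. In each step we pick a discordant edge and an orientation $(x,y)$ of it uniformly. With probability $1-\alpha$ there is a \emph{vote}, in which $x$ adopts the opinion of $y$.\smallskip
\item {\bf Adaptive rewiring.} With probability $\alpha$ the edge $xy$ is instead replaced by $xz$. We call $x$ the \emph{source} and $z$ the \emph{target}. The target is uniform in a set $W_x$. Under \emph{rewire-to-random}, $W_x$ consists of all $z\neq x$ not adjacent to $x$. Under \emph{rewire-to-same} we also require $\sigma_z=\sigma_x$. If $W_x$ is empty, nothing happens.
\end{itemize}

Let $\tau$ be the number of steps until no discordant edge is left. We speak of \emph{fast fission} if the variables $\tau/N$ are tight. The network then splits into two camps of size $N/2+o(N)$. Define
$$\alpha_c(L):=\inf\big\{a\in[0,1]\colon \text{there is fast fission for all }\alpha\in(a,1)\big\}.$$
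For $\alpha=0$ there is no fast fission. Indeed, the number of ones in the giant component is a fair random walk, which needs order $N^2$ steps to be absorbed.

\medskip
On the basis of simulations with $L=4$, Durrett et al.~\cite{D+} predicted that this slow behaviour survives a small amount of rewiring. Their conjecture, as recorded in~\cite[Section~1]{BS}, is that for mean degree $L>1$ and under both rules there is a critical value in $(0,1)$, with $\tau$ of order $N$ above it and of order $N^2$ below it. Basu and Sly~\cite{BS} established a fast and a slow regime on the dense graph with edge probability $1/2$, with $1-\alpha$ of order $1/N$. Basak, Durrett and Zhang~\cite{BDZ} extended the fast regime to mean degree $N^a$ with $0<a<1$. These results need degrees that grow with $N$. We ask for which fixed $L$ the transition exists, and find that it is not enough for the graph to be supercritical.

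\medskip
Our upper bounds are in the spirit of the work of Jacob, Linker and M\"orters~\cite{JLM}, which builds on~\cite{JM}. They give every vertex a score, depending on its strength and on the state of its edges, such that the total score is a supermartingale. Optional stopping then bounds the extinction time. They also separate powerful vertices, the \emph{stars}, from the remaining \emph{connectors}, and tie this division to a time scale. We borrow these names for a loosely similar division in our lower bound. Their wait-and-see coupling needs monotonicity, so we score the process itself and add terms that pay for the response of the network.

\medskip
We first explain informally what happens for $L$ near one. In the long run every vertex loses as many edges as it gains. It loses discordant edges and gains edges as a uniform target. Hence an endpoint of a typical discordant edge has the degree of a uniform vertex plus one. A vote at a vertex of degree $d$ with one discordant edge replaces this edge by $d-1$ others. This gives a mean gain of $L-1$ discordant edges per vote, and suggests that the threshold is $L=1$. However, the new discordant edges share a vertex and are worth less than separate ones. If we count the \emph{vertices} that carry a discordant edge, the mean gain is at most $L-1-q$, where $q$ is the proportion of isolated vertices. A further score keeps $q$ away from zero on average. So disagreement dies out for $L$ slightly above one, however rare the rewiring is.

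\medskip
For $L>2$ the picture is different. If the network were close to an even split, each camp would have more edges than vertices and would contain a large expander. Rewiring keeps joining such expanders to each other. Frequent voting then gives them the same proportion of ones, which rules out the split. The main obstacle is that the surplus edges might collect on a tiny set of vertices that rewiring rarely reaches. We exclude this by a division into stars and connectors on every time scale.

\section{Statement of the main results}

All statements hold for both rewiring rules. The parameters $L>1$ and $\alpha\in(0,1)$ are fixed, and \emph{whp} means with probability tending to one as $N\to\infty$. We write $J$ for the number of discordant edges. Our lower bound shows that $J$ stays macroscopic.

\begin{theorem}\label{lower}
For every $L>2$ there are $\alpha_0,\eps>0$ with the following property. For all $\alpha\in(0,\alpha_0]$ and all $T>0$, whp $J\geq\eps N$ throughout the first $TN$ steps. In particular, $\tau/N\to\infty$ in probability.
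\end{theorem}

Our upper bounds come from two explicit scoring functions.

\begin{theorem}\label{upper}
There is fast fission if one of the following conditions holds.
\begin{itemize}
\item[(i)] {\bf (Frequent rewiring)} $(1-\alpha)(2L-1)<1$.
\item[(ii)] {\bf (Small mean degree)} $L<\frac{30}{29}$.
\end{itemize}
\end{theorem}

The main result is an immediate consequence of these two theorems.

\begin{theorem}\label{main}\ 
\begin{itemize}
\item[(a)] If $1<L<\frac{30}{29}$, then $\alpha_c(L)=0$. Hence the conjecture of~\cite{D+} fails for these $L$.
\item[(b)] If $L>2$, then $0<\alpha_c(L)\le\frac{2L-2}{2L-1}$. In particular, $0<\alpha_c(4)\le\frac67$.
\end{itemize}
\end{theorem}

\begin{remark}
In case (a) the model is singular at $\alpha=0$. The absorption time is of order $N^2$ at this point and at most of order $N$ for every $\alpha>0$. We have not optimised the constant $30/29$.
\end{remark}

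\begin{remark}
In case (b) we prove that fast fission holds for large $\alpha$ and fails for small $\alpha$. We do not prove the predicted order $N^2$, nor that the behaviour changes only once as $\alpha$ varies.
\end{remark}

Section~3 embeds the chain in continuous time and collects four tools. Theorems~\ref{lower} and~\ref{upper} are proved in Sections~4 and~5, which can be read independently of each other.

\section{Continuous time representation}

Let $M$ be the number of edges, which is conserved, and let $V_i$ be the set of vertices with opinion $i$. Write $d_x$ for the degree of $x$ and $j_x$ for the number of discordant edges at $x$. Then $\sum_{x\in V_i}j_x=J$ for $i=0,1$. Edges keep their identity when they are rewired. Each edge has two \emph{ends}, and a rewiring moves one of them.

Put $\beta=(1-\alpha)/\alpha$. Let every oriented discordant edge cause a rewiring at rate one and a vote at rate $\beta$. This defines a Markov process $(G_t,\sigma_t)$ with generator $\cL$, whose jump chain is our model. Its total jump rate is at most $2(1+\beta)M$, so whp it makes $O(N)$ steps in bounded time.

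Let $D_N=\lceil\log N/\sqrt{\log\log N}\,\rceil$. A state is \emph{regular} if
$$|M-LN/2|\le N^{2/3},\qquad \big||V_1|-N/2\big|\le N^{2/3},\qquad \max_x d_x<D_N.$$
In a regular state, $|W_x|$ equals $(1+o(1))N$ or $(1+o(1))N/2$, depending on the rule. Thus, given the oriented edge being rewired, each vertex is the target with probability at most $3/N$. The total rate $a_z$ at which $z$ is a target satisfies
\begin{equation}\label{arr}
a_z\le(1+o(1))\frac{2J}N,\qquad\text{and}\qquad \sum_{z\in S}a_z=2J\Big(\frac{|S|}N+o(1)\Big)\quad\text{uniformly in }S\subset V.
\end{equation}
The second statement follows from the first, because $\sum_za_z=2J$.

\begin{lemma}\label{regular}
For every $T$, whp the initial degrees satisfy $\sum_xd_x^2\le3L^2N$, and all states during the first $TN$ steps are regular.
\end{lemma}

\begin{proof}
The claims on $M$, on $\sum_x d_x^2$ and on the initial value of $|V_1|$ follow from Chebyshev's inequality. Votes change $|V_1|$ by fair steps of size one, so Kolmogorov's inequality controls its later values. Up to the first irregular state, each degree is dominated by a sum of two binomial variables with bounded means. It reaches $D_N$ with probability at most $(O(1)/D_N)^{D_N}=o(1/N)$.
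\end{proof}

A \emph{count} $Q$ is the number of transitions of a predictably specified kind in a fixed time interval. Its \emph{compensator} $\widehat Q$ is the integral of their rate over this interval.

\begin{lemma}\label{count}
Let $m\geq N$. Consider counts $Q_S$ indexed by some of the nonempty subsets $S$ of a set with at most $m$ elements. This family may depend on the history before the interval. Then whp, for all $S$,
$$Q_S\le2\widehat Q_S+\ell_S\quad\text{and}\quad \widehat Q_S\le2Q_S+2\ell_S,\qquad\text{where }\ell_S=3\sqrt{m|S|}.$$
In particular, for a single count these inequalities hold whp with errors $o(N)$.
\end{lemma}

\begin{proof}
The process $\exp(uQ-(e^u-1)\widehat Q)$ is a supermartingale. Taking $u=\pm1$ shows that each inequality fails with probability at most $e^{-\ell_S}$. Since $\binom ms\le(em/s)^s\le e^{2\sqrt{ms}}$, the total failure probability is at most $2me^{-\sqrt m}$.
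\end{proof}

The next lemma says that the symmetry between the opinions does not break in bounded time.

\begin{lemma}\label{sym}
Let $\Phi=\sum_xd_x(2\sigma_x-1)$, or let $\Phi=\sum_{x\in B}(2\sigma_x-1)$ for a set $B$ determined by $G_0$. Then, for every $T$, we have $\sup_{t\le T}|\Phi(G_t,\sigma_t)|/N\to0$ in probability.
\end{lemma}

\begin{proof}
Condition on a graph $G_0$ with $M\le LN$ and all degrees below $D_N$. Modify the process by giving each possible rewiring from $xy$ to $xz$ the rate $\one\{d_z<D_N\}/\max\{|W_x|,N/3\}$. This changes nothing in regular states, so by Lemma~\ref{regular} it suffices to treat the modified process.

Consider the states with at most $M$ edges and degrees at most $D_N$, with the Hamming distance on opinions and edge indicators. Any two of them are joined by a geodesic within this space, obtained by deleting edges before adding any. Each transition toggles at most two coordinates.

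If two states are at distance one, the differences of their transition rates sum to $O(D_N)$. To see this, note that the differing coordinate involves at most two vertices. The differences of the numbers $j_x$ sum to at most $2D_N$. Rewirings in which $x$ or $y$ is one of these vertices have total rate $O(D_N)$, and those in which $z$ is one of them have total rate $O(1)$. All other rewiring rates agree up to a factor $1+O(1/N)$.

Now couple two copies so that they make the same transition at the largest possible rate. By Gronwall's inequality, their expected distance grows by at most a factor $e^{O(D_N)}=N^{o(1)}$ up to time $T$. As $\Phi$ is $2D_N$-Lipschitz, the function $P_t\Phi$ is $N^{o(1)}$-Lipschitz for $t\le T$, where $(P_t)$ is the semigroup.

The increment of the martingale $P_{t-r}\Phi(G_r,\sigma_r)$ over $r\in[0,t]$ therefore has variance at most $N^{1+o(1)}$. Its initial value has mean zero by symmetry, and variance at most $N^{1+o(1)}$ by the Efron--Stein inequality. Hence whp $|\Phi|\le N^{2/3}$ at all multiples of $D_N^{-2}$ up to $T$. Between two such times there are whp $O(N/D_N^2)$ transitions, and each changes $\Phi$ by at most $4D_N$.
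\end{proof}

For large $\beta$ the opinions mix before the graph has changed much. This separation of time scales is also used in~\cite{BS}. We need it only for linear statistics. Let $\Delta_t$ be the Laplacian of $G_t$, so that $(\Delta_tf)_x=\sum_{y\sim x}(f_x-f_y)$. Let $\partial_t(S)$ be the number of edges of $G_t$ with exactly one endpoint in $S$.

\begin{lemma}\label{heat}
Fix $s\geq0$ and $K>0$, and put $t=s+K/\beta$ and $\varphi=e^{-K\Delta_s}\sigma_s\in[0,1]^V$. Let $w\in[-1,1]^V$ be determined by the history up to time $s$. Then whp
$$|\langle w,\sigma_t\rangle-\langle w,\varphi\rangle|\le\frac{9LK^2}\beta N
\qquad\text{and}\qquad
\int_0^1\partial_s(\{\varphi>u\})\,du\le N\sqrt{L/K}.$$
\end{lemma}

\begin{proof}
For $r\in[s,t]$ let $w_r=e^{-\beta(t-r)\Delta_s}w\in[-1,1]^V$. The process $\langle w_r,\sigma_r\rangle$ starts at $\langle w,\varphi\rangle$ and ends at $\langle w,\sigma_t\rangle$. Its martingale part has jumps of size at most one, and so is $o(N)$ whp. Since $\sigma_r$ has drift $-\beta\Delta_r\sigma_r$, its drift is $\beta\langle w_r,(\Delta_s-\Delta_r)\sigma_r\rangle$. In absolute value this is at most $4\beta$ times the number of rewirings in $(s,t]$, which whp is at most $2LNK/\beta$. This gives the first bound.

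The integral equals $\sum_{xy\in G_s}|\varphi_x-\varphi_y|\le(M\langle\varphi,\Delta_s\varphi\rangle)^{1/2}$. By the spectral theorem, $\langle\varphi,\Delta_s\varphi\rangle\le N\sup_{u\geq0}ue^{-2Ku}\le N/K$.
\end{proof}

\section{Persistence and lower bounds}

We begin with a property of the network that holds however small $J$ becomes.

\begin{proposition}\label{structure}
For every $\eta\in(0,1]$ there are $R\geq2$ and $b\in(0,1)$, depending only on $L$ and $\eta$, such that the following holds for all $\beta\geq1$ and $T>0$. Whp, every graph visited during the first $TN$ steps has a subgraph $G'$ on $V$ such that
\begin{itemize}
\item[(i)] $G'$ contains all but at most $\eta N$ edges, and its degrees are at most $R$;
\item[(ii)] every nonempty set $S$ with $|S|\le bN$ spans at most $(1+\eta)|S|-1$ edges of $G'$.
\end{itemize}
\end{proposition}

\subsection{Stars, connectors and the turnover of edges}

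In this subsection only, we multiply all rates by $\theta=N/(2J)$, so that rewirings occur at total rate $N$. This does not affect the jump chain. We stop the process at the first absorbing or irregular state, and a statement about a time interval is made on the event that the process has not been stopped by its end. Constants $C$ depend only on $L$ and may change from line to line.

For an interval $I=(s,t]$ and a set $S\subset V$, let $Q^{\rm in}_S$ and $Q^{\rm out}_S$ count the ends arriving at and leaving vertices of $S$. Let $Q^{\rm both}_S$ count the rewirings with source and target in $S$. Put
$$\Lambda_x=\int_I\theta j_x\,dr,\qquad\Lambda_S=\sum_{x\in S}\Lambda_x,\qquad d_S=\sum_{x\in S}d_x.$$
Then $\widehat Q^{\rm out}_S=\Lambda_S$ and $\widehat Q^{\rm both}_S\le3\Lambda_S|S|/N$. By~\eqref{arr} we have $|I||S|-o(N)\le\widehat Q^{\rm in}_S\le2|I||S|$. Moreover, $d_S(t)-d_S(s)=Q^{\rm in}_S-Q^{\rm out}_S$. Lemma~\ref{count} with $m=N$ therefore gives whp, for all $S$,
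\begin{align}
Q^{\rm in}_S&\le4|I||S|+3\sqrt{N|S|},\label{F1}\\
\Lambda_S&\geq\tfrac14|I||S|-\tfrac12d_S(t)-4N,\label{F2}\\
Q^{\rm both}_S&\le C\big(\sqrt{N|S|}+|I||S|^2/N\big).\label{F3}
\end{align}
For~\eqref{F2} we used $Q^{\rm out}_S\geq Q^{\rm in}_S-d_S(t)$. For~\eqref{F3} we used $\Lambda_S\le2(2M+Q^{\rm in}_S)+6N$.

An edge is \emph{idle} in $I$ if it is not rewired during $I$. By~\eqref{F2}, a typical vertex of moderate degree carries many discordant edges over time, so it changes its opinion often. We deduce that most idle edges join two stars.

\begin{lemma}\label{stars}
Let $n\geq8$ be an integer and $I=(s,t]$ a fixed interval of length $n^5$. Whp there is a set $\St$ with $|\St|\le CN/n^3$ that contains both endpoints of all but $CN/n$ of the edges idle in $I$.
\end{lemma}

\begin{proof}
Divide $I$ into $n$ parts of length $n^4$. Call $x$ a \emph{star} if
\begin{itemize}
\item its degree exceeds $n^4$ at one of the $n+1$ division points, or
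\item more than $5n^4$ ends arrive at $x$ during one of the parts, or
\item $\Lambda_x<n^5/8$.
\end{itemize}
At most $2M(n+1)/n^4$ vertices satisfy the first condition. By~\eqref{F1}, at most $3N/n^3$ satisfy the second. By~\eqref{F2}, at most $64N/n^5$ satisfy the third but not the first. So the set $\St$ of stars has the required size. The other vertices are \emph{connectors}, and their degrees are at most $6n^4$ throughout $I$.

Define the pseudometric
$$\rho(x,x')=\int_I\theta\,\one\{\sigma_x\neq\sigma_{x'}\}\,dr.$$
A pair of distinct connectors is \emph{close} if $\rho(x,x')\le n/480$.

\smallskip
\emph{First}, we show that close pairs are rare. At time $s$, split the neighbours of each vertex $y$ into $\lceil d_y/n\rceil$ blocks of size at most $n$. Let $\mathcal P$ be the list, with multiplicities, of all edges of $G_s$ and all pairs lying in a common block. It has at most $Mn\le LNn$ entries, and each connector occurs in at most $n^5$ of them.

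Let $\mathcal K$ be a family of disjoint pairs from $\mathcal P$. Let $U_{\mathcal K}$ count the votes that make a pair in $\mathcal K$ disagree, and $U'_{\mathcal K}$ those that make one agree. Then $U_{\mathcal K}\le U'_{\mathcal K}+|\mathcal K|$. By Lemma~\ref{count}, whp for all such $\mathcal K$,
\begin{equation}\label{updown}
\widehat U_{\mathcal K}-4\widehat U'_{\mathcal K}\le15\sqrt{LNn|\mathcal K|}.
\end{equation}
For a single close pair $\{x,x'\}$ we have
$$\widehat U+\widehat U'=\beta(\Lambda_x+\Lambda_{x'})\geq\frac{\beta n^5}4,\qquad \widehat U'\le12\beta n^4\rho(x,x')\le\frac{\beta n^5}{40}.$$
As $\beta\geq1$, it contributes at least $n^5/8$ to the left side of~\eqref{updown}. A maximal disjoint family $\mathcal K$ of close pairs therefore has $|\mathcal K|\le CN/n^9$. Every close entry of $\mathcal P$ meets this family, so there are at most $2n^5|\mathcal K|\le CN/n^4$ close entries.

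\smallskip
\emph{Second}, we count idle edges. The number of edges rewired at least once during $I$ is a count bounded by $M$. Its compensator is at least $2\sum_{xy\text{ idle}}\rho(x,y)$. By Lemma~\ref{count}, whp at most $CN/n$ idle edges have $\rho(x,y)>n/960$. Call the other idle edges \emph{quiet}.

A quiet edge between two connectors is a close entry of $\mathcal P$. If $k$ connectors in one block of a star $y$ are joined to $y$ by quiet edges, then by the triangle inequality they form $\binom k2\geq k-1$ close entries. The stars have at most $2M/n+|\St|$ blocks in total. Hence at most $CN/n$ quiet edges have a connector as an endpoint.
\end{proof}

Edges between stars are created so rarely that we can sum over all time scales.

\begin{lemma}\label{idle}
Let $n\geq8$ be an integer. In any fixed interval of length $n^5$, whp at most $CN/n$ edges are idle.
\end{lemma}

\begin{proof}
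Let $t$ be the right endpoint of the interval. Put $n_i=2^in$ and $I_i=(t-n_i^5,t]$. For each $i\geq0$ with $n_i^5\le t$, let $\St_i$ be the set given by Lemma~\ref{stars} for $I_i$. Assign to an idle edge the largest such $i$ for which it is idle in $I_i$. It was then either last rewired during $I_{i+1}\cap(0,t]$, or has never been rewired.

All but $CN/n_i$ of the edges with index $i$ lie inside $\St_i$. By~\eqref{F3}, at most $CN(n_i^{-3/2}+n_i^{5-6})$ of these have been rewired. By Lemma~\ref{regular} and the Cauchy--Schwarz inequality, at most $(3L^2N|\St_i|)^{1/2}$ of them are initial edges. Thus at most $CN/n_i$ edges have index $i$, and we sum over $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{structure}]
Fix a time $t$ and put $T_0=kn^5$, where the integers $k$ and $n$ are chosen below. A \emph{landing} is the arrival of an end at a vertex during $I=(t-T_0,t]\cap(0,t]$. If $t<T_0$, we also regard the initial positions of all ends as landings.

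We claim that whp all but $\eta N/5$ ends have a landing. We may assume $t\geq T_0$. Let $Q\le2M$ count the ends that move during $I$. Let $Q'$ count the rewirings in $I$ in which the end at the source has not yet moved in $I$. These two counts have the same compensator, so whp $Q'\le8M+o(N)$. Consider an end that does not move. Either it contributes at least $k$ to $Q'$, or its edge is idle in one of the $k$ consecutive parts of $I$ of length $n^5$. By Lemma~\ref{idle} there are at most $CN(1/k+k/n)$ such ends. Choosing first $k$ and then $n$ large proves the claim.

Now delete from $G_t$ the following edges.
\begin{itemize}
\item Those having an end without a landing. There are at most $\eta N/5$.
\item Those with more than $R$ landings. Whp there are at most $CT_0N/R$.
\item Those remaining that meet the set $S$ of vertices of degree above $R$. Each has a landing in $S$, and $|S|\le2LN/R$. By~\eqref{F1} and Lemma~\ref{regular} there are at most $CN(T_0/R+R^{-1/2})$.
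\end{itemize}
Fix $R$ so large that at most $3\eta N/5$ edges are deleted.

Call a set of $s$ vertices, with $1\le s\le bN$, \emph{bad} if it spans at least $h=\lfloor(1+\eta)s\rfloor$ remaining edges. Then there are $h$ edges which each have two of their first $R$ landings in this set. Given $M\le LN$, any $2h$ landings, specified by their edges and their ranks, all occur and fall into a given set of size $s$ with probability at most $C(3s/N)^{2h}$. For rewirings this follows by successive conditioning. For initial positions, label the edges and their ends at random. The positions are then independent uniform vertices, conditioned on forming a simple graph, and this event has probability at least $1/C$. Since $s\le h\le2s$, the expected number of bad sets of size $s$ is at most
$$C\binom Ns\binom Mh\Big(\frac{3Rs}N\Big)^{2h}\le(CR^4)^s\Big(\frac sN\Big)^{h-s}.$$
This is bounded for $s<2/\eta$. For larger $s$ we have $h-s\geq\eta s/2$, so it is at most $2^{-s}$ if $b$ is small enough. The union of the bad sets thus has bounded expected size. Deleting the edges that meet it removes $o(N)$ edges whp and gives~(ii).

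Apply this at all multiples of $\eta/10$ up to time $2T$. Whp at most $\eta N/5$ edges are rewired between two such times, and deleting these as well covers the times in between. Finally, by Lemma~\ref{regular}, whp the process has made $TN$ steps or been absorbed by time $2T$.
\end{proof}

\subsection{Cores}

We return to the rates of Section~3 and assume $L>2$ and $\beta\geq1$. Put $\eta=\min\{1,(L-2)/28\}$, and take $R$ and $b$ from Proposition~\ref{structure}. Let $G'$ be a graph as in that proposition. Write $e'(S)$ for the number of its edges inside $S$, and $e'(S,S')$ for the number between $S$ and $S'$. Krivelevich~\cite{K} showed that such locally sparse graphs contain expanders of linear size. We use the following variant.

\begin{definition}
A nonempty set $B$ is {\bf dense} if $e'(B)\geq(1+\eta)|B|+\eta|B|^2/N-1$. A {\bf core} is a dense set with no dense proper subset, equipped with its edges in $G'$.
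\end{definition}

The set $V$ is dense because $M\geq(1+14\eta-o(1))N$, so cores exist. By Proposition~\ref{structure}\,(ii), every core $B$ has more than $bN$ vertices. If $\emptyset\neq S\subsetneq B$, then neither $S$ nor $B\setminus S$ is dense, and subtracting gives
\begin{equation}\label{expand}
e'(S,B\setminus S)>1+\frac{2\eta}N|S||B\setminus S|.
\end{equation}
In particular, a core stays connected when any single edge is removed.

We now fix constants that depend only on $L$. Let
$$\gamma=\frac\eta{4R},\qquad \eps=\frac{\eta\gamma b^2}4,\qquad k=\Big\lceil\frac{201L}{\eta\eps b^2}\Big\rceil,\qquad \delta=\frac{\eps}{12L(2R)^{2k+2}},\qquad \kappa=\frac{\eps b\delta}{20}.$$
A core is \emph{mixed} if each opinion is held by a proportion at least $\gamma$ of its vertices. By~\eqref{expand}, at least $4\eps N$ edges of a mixed core have disagreeing endpoints.

Let $t_i=i\delta$. By a fixed rule that looks only at the graph $G_{t_i}$, choose a subgraph $G'_i$ as in Proposition~\ref{structure}, which exists whp, and a maximal family $\cB_i$ of disjoint cores of $G'_i$. Then $1\le|\cB_i|\le1/b$. Whp there are at most $4L\delta N\le\eps N$ rewirings during $[t_i,t_{i+3}]$. We shall prove by induction that each of the events
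$$\mathscr E_i=\big\{\text{all cores in $\cB_i$ are mixed throughout }[t_{i+1},t_{i+2}]\big\}$$
holds whp.

\subsection{Linking the cores}

A mixed core sends new edges to all other cores. This is a form of sprinkling, as in~\cite{AKS}. The complication is that the cores lose edges at the same time, so we attach each new edge to $k$ vertices on either side.

\begin{lemma}\label{link}
Suppose $\mathscr E_i$ holds whp. Then whp, for all $s\in[t_{i+1}+\delta/2,\,t_{i+3}]$, all sets $S$ with $\partial_s(S)\le\kappa N$ and all $B,B'\in\cB_{i+1}$,
$$\Big|\frac{|S\cap B|}{|B|}-\frac{|S\cap B'|}{|B'|}\Big|\le\frac\gamma4.$$
\end{lemma}

\begin{proof}
Fix one core $B^*\in\cB_i$, and let $B\in\cB_{i+1}$. Measure distances in the union of these two cores, whose degrees are at most $2R$. A vertex is \emph{touched} if it has been one of the three vertices involved in a rewiring since time $t_i$. It is \emph{clear} if no touched vertex lies within distance $2k$ of it. Up to time $t_{i+3}$, at most $12L\delta(2R)^{2k+1}N\le\eps N/R$ vertices are not clear. After time $t_{i+1}$, any edge of $B^*$ or $B$ with an untouched endpoint is still present.

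Consider a rewiring from $xy$ to $xz$ during $(t_{i+1},t_{i+1}+\delta/2]$, where $xy$ is an edge of $B^*$, the target $z$ lies in $B$, and $x$ and $z$ are clear and at distance more than $k$. Choose a tree on $k$ vertices in $B^*$ that contains $x$ but not the edge $xy$. Choose also a tree on $k$ vertices in $B$ that contains $z$. These trees and the edge $xz$ form a connected subgraph of the new network, which we call a \emph{link}. Distinct links are vertex-disjoint, by the definition of clear vertices.

On $\mathscr E_i$, at least $3\eps N$ edges of $B^*$ are discordant and have clear endpoints. For each of them there are at least $bN/2-o(N)$ clear vertices $z\in B$ that are at distance more than $k$ from both endpoints and currently adjacent to neither. Under either rule, one of the two endpoints rewires the edge to $z$ at rate at least $1/N$. So links are created at rate at least $\eps bN$. By Lemma~\ref{count}, whp at least $5\kappa N-o(N)$ are created.

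Keep the first $\lceil4\kappa N\rceil$ links. Each loses an edge at rate at most $4k$. By Lemma~\ref{count}, whp at most $64k\delta\kappa N+o(N)\le2\kappa N$ of them lose an edge by time $t_{i+3}$. Hence at least $2\kappa N$ links are intact at all times $s$ under consideration.

Now let $\partial_s(S)\le\kappa N$. In each of $B^*$ and $B$, at most $\kappa N+4L\delta N\le5L\delta N$ edges of the core cross the cut given by $S$. By~\eqref{expand}, the smaller of the two parts into which $S$ divides the core has at most $5L\delta N/(\eta b)$ vertices. Suppose the larger parts of $B^*$ and $B$ lie on opposite sides of the cut. At least $\kappa N$ intact links lie entirely on one side, and each of them has $k$ vertices in one of the two smaller parts. Thus $k\kappa\le10L\delta/(\eta b)$, contrary to the choice of $k$.

So the larger parts of all cores in $\cB_{i+1}$ lie on the same side as that of $B^*$. Each smaller part makes up a proportion at most $5L\delta/(\eta b^2)\le\gamma/4$ of its core.
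\end{proof}

\subsection{Proof of Theorem~\ref{lower}}

Choose $K$ with $\sqrt{L/K}\le\gamma\kappa/2$. Then choose $\alpha_0$ so small that $\alpha\le\alpha_0$ implies
$$\beta\geq1,\qquad K/\beta\le\delta/2,\qquad 9LK^2/\beta\le\gamma b/2.$$
By Lemma~\ref{sym}, whp all cores in $\cB_0$ are mixed throughout $[0,t_2]$. In particular, $\mathscr E_0$ holds whp.

Suppose that $\mathscr E_i$ holds whp. Fix $t\in[t_{i+2},t_{i+3}]$, put $s=t-K/\beta$, and let $\varphi$ be as in Lemma~\ref{heat}. The following statements hold whp.

\smallskip
\emph{First}, all cores have nearly the same proportion of ones. By Lemma~\ref{heat}, the levels $u\in[0,1]$ with $\partial_s(\{\varphi>u\})>\kappa N$ have measure at most $\gamma/2$. Applying Lemma~\ref{link} to the other level sets and integrating, we see that the averages of $\varphi$ over any two cores of $\cB_{i+1}$ differ by at most $\gamma$. By Lemma~\ref{heat} with $w=\one_B$, their proportions of ones at time $t$ differ by at most $2\gamma$.

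\smallskip
\emph{Second}, both opinions occur in the cores. Let $U$ be the union of the cores in $\cB_{i+1}$, let $d'$ be the vector of degrees in $G'_{i+1}$, and put
$$w=d'-2\,\one_V-2R\,\one_U\in[-3R,3R]^V.$$
Since $\cB_{i+1}$ is maximal, no subset of $V\setminus U$ is dense. Hence $e'(S)\le(1+2\eta)|S|+R|S\cap U|$ for every $S$. Also $e'(S,V\setminus S)\le\partial_s(S)+\eta N$. Together these give
$$\langle w,\one_S\rangle\le5\eta N+\partial_s(S).$$
Integrating over the level sets of $\varphi$ yields $\langle w,\varphi\rangle\le6\eta N$. Lemma~\ref{heat}, applied to $w/(3R)$, then gives $\langle w,\sigma_t\rangle\le7\eta N$.

On the other hand, by Lemma~\ref{sym} the degrees of the vertices in $V_1$ sum to $LN/2+o(N)$ at time $t$. At most $2\eta N$ edges of $G_t$ lie outside $G'_{i+1}$, and $|V_1|=N/2+o(N)$. Therefore
$$\langle w,\sigma_t\rangle\geq(L/2-1-4\eta)N-2R|V_1\cap U|-o(N).$$
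As $L/2-1\geq14\eta$, we obtain $|V_1\cap U|\geq\eta N/R=4\gamma N$. So some core has a proportion at least $4\gamma$ of ones, and by the first step every core has a proportion at least $2\gamma$. The same holds for zeros, by symmetry.

\smallskip
Apply this to a finite grid of times $t\in[t_{i+2},t_{i+3}]$, so fine that whp at most $\gamma bN$ votes occur between neighbouring grid points. It follows that $\mathscr E_{i+1}$ holds whp, which completes the induction.

Consequently, for every fixed $T'$, whp $J\geq4\eps N-4L\delta N\geq\eps N$ throughout $[0,T']$. On this event the jump rate is at least $2\eps N$. Taking $T'=T/\eps$, whp this interval contains the first $TN$ steps. \qed

\section{Fast fission and upper bounds}

\subsection{The scores}

A \emph{pendant pair} consists of a vertex $v$ of degree one and its neighbour $y$, provided that $y$ has degree two. We use the following statistics:
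\begin{itemize}
\item $\Sigma=\sum_x\binom{d_x}2$;
\item $n_1$ and $n_2$, the numbers of components with one and with two vertices;
\item $A$, the number of vertices with $j_x\geq1$;
\item $P$, the number of pendant pairs whose two vertices disagree.
\end{itemize}
To express their drifts, put $\lambda=L-1$, $q_1=n_1/N$, $q_2=2n_2/N$ and
$$X=\sum_xj_x(d_x-2),\qquad m_1=\sum_{x\colon d_x=1}j_x.$$
Let $m_2$ be the number of pendant pairs $(v,y)$ in which $y$ disagrees with its other neighbour.

\begin{lemma}\label{drift}
Uniformly over regular states, and up to additive errors $o(J)$,
\begin{align*}
\cL J&\le-J+\beta X, & \cL\Sigma&\le2\lambda J-X,\\
\cL A&\le J+\beta(X-m_1), & \cL n_1&=m_1-2q_1J,\\
\cL P&\geq-8J+\beta(m_2-4m_1), & \cL n_2&\le m_1+m_2-2q_2J.
\end{align*}
\end{lemma}

\begin{proof}
We first consider a rewiring from $xy$ to $xz$. Rewirings have total rate $2J$.
\begin{itemize}
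\item The new edge is discordant with probability at most $\frac12+o(1)$. If it is not, then $J$ drops by one and $A$ does not grow. If it is, then $J$ is unchanged and $A$ grows by at most one. This gives the terms $-J$ and $J$.
\item A pendant pair can only be destroyed if it contains $y$ or $z$, and every vertex lies in at most two pendant pairs. So $P$ drops by at most four, which gives the term $-8J$.
\item The statistic $\Sigma$ changes by $d_z-(d_y-1)$. By~\eqref{arr} we have $\sum_za_zd_z\le2LJ+o(J)$, while $\sum_yj_y(d_y-1)=X+2J$.
\item The statistic $n_1$ changes by $\one\{d_y=1\}-\one\{d_z=0\}$, and we use~\eqref{arr}.
\item A new component with two vertices contains $x$ or $y$. In the first case $d_x=1$. In the second case $y$ formed a pendant pair with a vertex $v\neq x$ of degree one. Such rewirings have total rates $m_1$ and $m_2$, respectively. A component with two vertices is destroyed whenever it contains $z$, which by~\eqref{arr} happens at rate $2q_2J+o(J)$.
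\end{itemize}

Votes affect only $J$, $A$ and $P$. The vertex $x$ changes its opinion at rate $\beta j_x$. This changes $J$ by $d_x-2j_x\le d_x-2$, which gives the term $\beta X$.

When $x$ changes its opinion, at most $d_x-j_x$ vertices are newly counted by $A$. Every disagreeing neighbour $y$ with $j_y=1$ ceases to be counted, and so does $x$ itself if $d_x=1$. The contribution of votes to $\cL A$ is therefore at most
$$\beta\sum_{(x,y)}\big(d_x-j_x-j_x\one\{j_y=1\}-\one\{d_x=1\}\big),$$
where the sum is over oriented discordant edges. For all integers $j_x,j_y\geq1$ we have
$$j_x+j_y+j_x\one\{j_y=1\}+j_y\one\{j_x=1\}\geq4.$$
Pairing the two orientations of each edge bounds the contribution by $\beta(X-m_1)$.

Finally, take a pendant pair $(v,y)$ and let $x$ be the other neighbour of $y$. Put $\chi=\one\{\sigma_v\neq\sigma_y\}$ and $\chi'=\one\{\sigma_y\neq\sigma_x\}$. Votes take $\chi$ from zero to one at rate $\beta\chi'$, and from one to zero at rate at most $3\beta$. Their contribution to its drift is thus at least $\beta(\chi'-4\chi)$. We sum over pendant pairs and use $P\le m_1$.
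\end{proof}

\subsection{Proof of Theorem~\ref{upper}}

We combine the statistics so that $X$, $m_1$ and $m_2$ cancel. Let
$$Z_0=J+\beta\Sigma,\qquad Z_1=A+\beta(\Sigma+n_1),\qquad Z_2=\beta(n_2-5n_1)-P.$$
By Lemma~\ref{drift}, up to errors $o(J)$,
$$\cL Z_0\le-J+2\beta\lambda J,\qquad \cL Z_1\le J+2\beta(\lambda-q_1)J,\qquad \cL Z_2\le8J+2\beta(5q_1-q_2)J.$$

Condition~(i) is equivalent to $2\beta\lambda<1$. In this case we use the score $Z=Z_0$.

For condition~(ii), note that a component with at least three vertices has mean degree at least $4/3$. Hence $L+o(1)\geq q_2+\frac43(1-q_1-q_2)$, which implies
$$5q_1-q_2\le9q_1+3\lambda-1+o(1).$$
In this case we use the score
$$Z=17Z_0+9Z_1+Z_2=17J+9A-P+\beta(26\Sigma+4n_1+n_2).$$
It is nonnegative because $P\le2J$. In its drift the terms without $\beta$ cancel, as do those containing $q_1$, and we are left with
$$\cL Z\le-2\beta(1-29\lambda)J+o(J).$$

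In both cases there is $c>0$ such that, for large $N$, we have $\cL Z\le-2c(1+\beta)J$ in every regular state. The total jump rate is $2(1+\beta)J$, so each step from a regular state lowers $Z$ by at least $c$ on average. Let $\zeta$ be the number of steps until the first absorbing or irregular state. The initial score has expectation $O(N)$, so optional stopping gives $\E[\zeta]\le C'N$ with $C'=C'(L,\alpha)$. By Markov's inequality and Lemma~\ref{regular},
$$\limsup_{N\to\infty}\P(\tau>TN)\le C'/T\qquad\text{for every }T>0.$$
This is fast fission. \qed

\section{Conclusions}

Whether the evolving voter model has a fission transition depends on the mean degree, and the percolation threshold is not the dividing line. For $L<30/29$, a score built from degrees, small components and discordant edges decreases on average for every positive rewiring probability. For $L>2$, the network always contains large expanders. If rewiring is rare, both opinions stay present in them for more than linearly many steps.

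\smallskip
Two questions remain. The first is to decide whether $\alpha_c(L)>0$ for $30/29\le L\le2$. The second is to raise our superlinear bound to the predicted order $N^2$. The main missing ingredient is a substitute for Lemma~\ref{sym} on long time scales, showing that the vertices of each opinion keep a mean degree above two.

\end{document}
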